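\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sgn{{\rm sgn}}

\begin{document}

\title[On the Witt group of an arbitrary field]{On the Witt Group of an Arbitrary Field\\ the additive structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Witt group of quadratic forms over any field is a direct sum of cyclic groups. This settles a problem which goes back to work of K.~Szymiczek of 1976 and was open for uncountable formally real fields. The proof combines the Arason--Pfister Hauptsatz with a theorem on bases of filtered vector spaces, of any cardinality, which carry a length function. We show moreover that the decomposition can be chosen compatible with all the powers of the fundamental ideal at once, and that the cokernel of the total signature is also a direct sum of cyclic groups. Finally, we count the summands. The filtered Witt group determines, and is determined by, the mod $2$ Galois cohomology of the field as a graded vector space with the operator of multiplication by $(-1)$.
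\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Witt group $W(F)$ classifies the anisotropic quadratic forms over a field $F$ of characteristic different from $2$. Its first additive properties are due to Pfister: the torsion subgroup $W_t(F)$ is $2$-primary, and the signatures embed $W(F)/W_t(F)$ in a group of bounded integer valued functions. This quotient is therefore free, by a theorem of N\"obeling \cite{No}. The Hauptsatz of Arason and Pfister \cite{AP} adds that $W_t(F)$ has no non-zero element of infinite height. For a countable $2$-group this forces a decomposition into cyclic groups, by Pr\"ufer's theorem. For an uncountable one it does not, as the torsion subgroup of $\prod_{e}\Z/2^e$ shows.

The problem whether $W(F)$ is always a direct sum of cyclic groups was considered by Szymiczek in \cite{Sz1}. He reduced it to the torsion subgroup and solved it when $W_t(F)$ is countable or bounded, in particular when $F$ is not formally real (we follow the account in \cite{Ko}). Kozio\l\ \cite{Ko} treated an example where $W_t(F)$ is uncountable and unbounded, the field of rational functions in countably many variables over a real closed field. The structure of the Witt group of a general field is the subject of the first of the ten problems collected in \cite{Sz2}. We are not aware of later progress.

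Our first result is Theorem \ref{main1}, which gives a positive answer for every field. Our main result, Theorem \ref{main2}, describes at the same time all the powers of the fundamental ideal $I(F)$. It provides elements $\varphi_j\in W(F)$ and integers $d_j\geq 0$ such that
$$
W(F)=\bigoplus_j \Z\,\varphi_j,\qquad I^n(F)=\bigoplus_j 2^{\max(n-d_j,\,0)}\,\Z\,\varphi_j\quad\text{for all } n\geq 0 .
$$
In Theorem \ref{main3} we compute, in terms of Galois cohomology, the number of indices $j$ for which $d_j$ and the order of $\varphi_j$ take given values. Thus $W(F)$ is known up to isomorphism, as a filtered group, for an arbitrary field.

The argument exploits the quantitative content of the Hauptsatz: the height of a non-zero element of $W(F)$ is bounded in terms of its dimension. The dimension is subadditive, but the forms of bounded dimension generate subgroups with unbounded heights, so that the classical criterion of Kulikov does not apply to them. We show that subadditivity alone is enough. The idea that a norm lets one pass from countable groups to groups of any cardinality is due to Stepr\=ans \cite{St}, who used it to characterize free abelian groups. Our Theorem \ref{basis} is a counterpart of his result for vector spaces with two filtrations. The proof of Theorem \ref{main1} uses only classical facts on quadratic forms. Theorems \ref{main2} and \ref{main3} depend on the solution of Milnor's conjectures \cite{Vo,OVV}, the first of them through a theorem of Arason and Elman \cite{AE}.

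Here is the plan. Section \ref{sectlength} is independent of quadratic forms. We define tame bifiltered spaces in \S\ref{secttame} and treat the countable ones in \S\ref{sectcount}. The key step is in \S\ref{sectsat}, where we show that tameness passes to suitable quotients. The existence of adapted bases follows in \S\ref{sectgeneral}, and it gives in \S\ref{sectprimary} a criterion for a primary group to be a direct sum of cyclic groups. Section \ref{sectwitt} contains the solution of Szymiczek's problem. In Section \ref{sectpowers} we take the powers of $I(F)$ into account: we deal with the torsion subgroup in \S\ref{secttors} and with the signature in \S\ref{sectsign}, we assemble the two in \S\ref{sectstruct}, and we count the summands in \S\ref{sectcoh}. Section \ref{sectexamples} is devoted to examples. In Section \ref{sectrelation} we compare our criterion with those of Kulikov and Stepr\=ans. The Appendix states the theorems on abelian groups that we quote and recalls the origin of the theorem of Arason and Elman.

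\section{Length functions and adapted bases}\label{sectlength}

In this section we prove the theorem of linear algebra on which the paper rests. We fix a prime $p$, all vector spaces are over $\F_p$, and $\N=\{0,1,2,\ldots\}$. Only the case $p=2$ is needed for Witt groups.

\subsection{Tame bifiltered spaces}\label{secttame}

A \emph{length function} on an abelian group $A$ is a map $A\to\N$, $x\mapsto |x|$, such that
$$
|x|=0\iff x=0,\qquad |x-y|\leq |x|+|y|\quad\text{for all } x,y\in A .
$$
It restricts to a length function on any subgroup $B$. It also induces one on $A/B$, where the length of a class is the least length of its elements.

\begin{defn}\label{deftame}
$(i)$~A \emph{bifiltered space} is a vector space $S$ with two decreasing sequences of subspaces $(P_k)_{k\in\N}$ and $(Q_n)_{n\in\N}$ such that $P_0=Q_0=S$ and $P_k\subset Q_k$ for all $k$. We set $P_\infty=0$.

$(ii)$~A bifiltered space with a length function is \emph{tame} if for every $d\in\N$ there is an integer $N(d)$ such that, for all $k\in\N\cup\{\infty\}$,
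\begin{equation}\label{tame}
|x|\leq d \ \text{ and }\ x\in P_k+Q_{N(d)}\ \Longrightarrow\ x\in P_k .
\end{equation}

$(iii)$~A basis of $S$ is \emph{adapted} if each $P_k$ and each $Q_n$ is spanned by the basis vectors it contains.
\end{defn}

A subspace of $S$ is always given the intersections with the $P_k$ and $Q_n$ as filtrations, and a quotient is given their images. For an adapted basis, the intersections $P_k\cap Q_n$ are also spanned by basis vectors.

\begin{lem}\label{closed}
Let $S$ be a tame bifiltered space.

$(i)$~Every subspace of $S$ is tame.

$(ii)$~One has $\bigcap_{n}(P_k+Q_n)=P_k$ for all $k\in\N\cup\{\infty\}$. In particular a non-zero vector belongs to finitely many $Q_n$ and to finitely many $P_k$.
\end{lem}

\begin{proof}
$(i)$~For a subspace $B$ one has $(P_k\cap B)+(Q_n\cap B)\subset P_k+Q_n$, so the same integers $N(d)$ serve for $B$.

$(ii)$~For $x$ in the intersection, apply \eqref{tame} with $d=|x|$. The last assertion follows from the case $k=\infty$ and the inclusions $P_k\subset Q_k$.
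\end{proof}

\subsection{The countable case}\label{sectcount}

We call a direct sum decomposition of $S$ \emph{compatible} if its projections map each $P_k$ and each $Q_n$ into itself. As in the usual proof of Pr\"ufer's theorem, we split off one line at a time.

\begin{lem}\label{countable}
Let $S$ be a tame bifiltered space.

$(i)$~For every $x\in S$ there is a compatible decomposition $S=\F_pe_1\oplus\dots\oplus\F_pe_r\oplus S'$ such that $x$ lies in the span of $e_1,\dots,e_r$.

$(ii)$~If $S$ is countable, it has an adapted basis.
\end{lem}

\begin{proof}
$(i)$~We may assume $x\neq0$. Set
$$
n(x)=\max\{n\mid x\in Q_n\},\qquad k(x)=\max\{k\mid x\in P_k+Q_{n(x)+1}\}.
$$
The first maximum exists by Lemma \ref{closed}. The second exists because $P_{n(x)+1}\subset Q_{n(x)+1}$. We write $n=n(x)$, $k=k(x)$, and argue by induction on $k$, for all tame spaces at once.

If $x\in P_k$, which is the case when $k=0$, we set $e=x$ and $x'=0$. Otherwise Lemma \ref{closed} gives a largest integer $m$ with $x\in P_k+Q_m$, and $m\geq n+1$. We then write $x=e+x'$ with $e\in P_k$ and $x'\in Q_m$. The maximality of $m$ gives
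\begin{equation}\label{drop}
x'\notin P_k+Q_{m+1}.
\end{equation}
In both cases $x'\in Q_{n+1}$. Hence $e\in P_k\cap Q_n$ and, by the definition of $k$, one has $e\notin P_{k+1}+Q_{n+1}$. Choose a linear form $f$ on $S$ which vanishes on $P_{k+1}+Q_{n+1}$ and satisfies $f(e)=1$. The projection $y\mapsto f(y)e$ maps $P_i$ into itself: for $i\leq k$ because $e\in P_i$, and for $i>k$ because $f(P_i)=0$. For the same reason it maps each $Q_i$ into itself. Thus $S=\F_pe\oplus\ker f$ is compatible, and $x'\in\ker f$.

If $x'=0$ we are done. If not, \eqref{drop} shows that in the tame space $\ker f$ one has $n(x')=m$ and $k(x')<k$. The induction hypothesis, applied to $x'\in\ker f$, completes the decomposition.

$(ii)$~Let $x_1,x_2,\ldots$ enumerate $S$. Apply $(i)$ to $x_1$, then to the component of $x_2$ in the complement $S'$, and so on. The vectors $e_i$ obtained in this way form a basis of $S$. Each $x\in S$ lies in the span of the $e_i$ constructed at some finite stage, where the decomposition is compatible. Therefore, if $x$ belongs to $P_k$ or to $Q_n$, so does every $e_i$ occurring in $x$.
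\end{proof}

\subsection{Saturated subspaces}\label{sectsat}

An arbitrary quotient of a tame space need not be tame. We now single out subspaces for which it is.

\begin{defn}\label{defsat}
A subspace $B$ of a tame bifiltered space $S$ is \emph{saturated} if the following holds for all $b\in B$, $d,n\in\N$ and $k\in\N\cup\{\infty\}$. If there is a decomposition
\begin{equation}\label{witness}
b=y+u+v,\qquad |y|\leq d,\quad u\in P_k,\quad v\in Q_n,
\end{equation}
with $y,u,v\in S$, then there is one with $y,u,v\in B$.
\end{defn}

A subspace which is saturated in $S$ is also saturated in every subspace of $S$ containing it.

\begin{lem}\label{quotient}
Let $B$ be a saturated subspace of a tame bifiltered space $S$, and let a bar denote images in $S/B$.

$(i)$~The space $S/B$ is tame.

$(ii)$~Every element of $\overline{P_k}\cap\overline{Q_n}$ lifts to $P_k\cap Q_n$.
\end{lem}

\begin{proof}
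$(i)$~Let $n=N(2d)$ and $k\in\N\cup\{\infty\}$. Consider an element of $\overline{P_k}+\overline{Q_n}$ of length at most $d$, and lift it to $y\in S$ with $|y|\leq d$. There are $u\in P_k$ and $v\in Q_n$ such that $b=y+u+v$ belongs to $B$. By saturation, $b=y'+u'+v'$ with $y'\in B$, $|y'|\leq d$, $u'\in P_k$ and $v'\in Q_n$. Then
$$
|y-y'|\leq 2d,\qquad y-y'\in P_k+Q_{N(2d)} .
$$
By \eqref{tame} one has $y-y'\in P_k$, and hence $\bar y\in\overline{P_k}$.

$(ii)$~Let $u\in P_k$ and $v\in Q_n$ have the same image, so that $u-v\in B$. Saturation with $d=0$ gives $u-v=u'-v'$ with $u'\in P_k\cap B$ and $v'\in Q_n\cap B$. The element $u-u'=v-v'$ is the required lift.
\end{proof}

\subsection{The general case}\label{sectgeneral}

We can now remove the countability assumption, by the standard device of a continuous chain.

\begin{thm}\label{basis}
Every tame bifiltered space has an adapted basis.
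\end{thm}

\begin{proof}
We use induction on the cardinality $\kappa$ of $S$. By Lemma \ref{countable} we may assume that $\kappa$ is uncountable. For each quadruple $(b,d,k,n)$, with $b\in S$, for which a decomposition \eqref{witness} exists, we choose one, and we call its three terms witnesses of $b$. Each $b$ has countably many witnesses, and a subspace containing the witnesses of all its elements is saturated.

Write $S=\{x_\beta\mid\beta<\kappa\}$. Let $B_0=0$ and, for $0<\alpha<\kappa$, let $B_\alpha$ be the smallest subspace which contains the $x_\beta$ for $\beta<\alpha$ and the witnesses of all its elements. The $B_\alpha$ are saturated and form an increasing chain with union $S$. One has $B_\lambda=\bigcup_{\alpha<\lambda}B_\alpha$ for limit ordinals $\lambda$, since this union is a subspace closed under witnesses. The cardinality of $B_\alpha$ is at most $|\alpha|+\aleph_0<\kappa$.

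By Lemmas \ref{closed} $(i)$ and \ref{quotient} $(i)$ the space $B_{\alpha+1}/B_\alpha$ is tame, so it has an adapted basis by induction. For each vector $\bar e$ of this basis, let $k$ and $n$ be the largest integers such that $\bar e$ lies in the images of $P_k\cap B_{\alpha+1}$ and of $Q_n\cap B_{\alpha+1}$. They exist by Lemma \ref{closed} $(ii)$. By Lemma \ref{quotient} $(ii)$ we can lift $\bar e$ to a vector $e\in P_k\cap Q_n\cap B_{\alpha+1}$. Let $E$ be the set of all these lifts, for all $\alpha$. It is linearly independent, as one sees by looking at the largest $\alpha$ involved in a relation.

Let $U$ be one of the $P_k$ or one of the $Q_n$. We show by induction on $\alpha$ that $U\cap B_\alpha$ lies in the span of $E\cap U$. This is clear for $\alpha=0$ and at limit ordinals. If $x\in U\cap B_{\alpha+1}$, its class modulo $B_\alpha$ is a combination of basis vectors $\bar e$ lying in the image of $U\cap B_{\alpha+1}$. Their lifts belong to $U$ by construction. Subtracting from $x$ the corresponding combination of lifts leaves an element of $U\cap B_\alpha$, which completes the induction. Since $P_0=S$, the set $E$ is an adapted basis.
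\end{proof}

\subsection{Primary groups}\label{sectprimary}

Let $T$ be an abelian $p$-group and $T[p]=\{x\in T\mid px=0\}$ its socle. The \emph{height} of $x\in T$ is the supremum of the integers $k$ with $x\in p^kT$. The first part of the next statement is classical (cf.\ \cite[\S17]{Fu}).

\begin{prop}\label{criterion}
$(i)$~Let $(s_j)$ be a basis of $T[p]$ whose elements have finite heights $k_j$, and assume that each subspace $T[p]\cap p^kT$ is spanned by the $s_j$ it contains. If $p^{k_j}t_j=s_j$, then $T=\bigoplus_j\Z t_j$.

$(ii)$~Assume that $T[p]$ has a length function with the following property: for every $d$ there is an $N$ such that no non-zero element of length at most $d$ lies in $p^NT$. Then $T$ is a direct sum of cyclic groups.
\end{prop}

\begin{proof}
$(i)$~A relation $\sum m_jt_j=0$ with some non-zero term gives, after multiplication by a suitable power of $p$, a non-trivial relation among the $s_j$. Hence the sum is direct. Let $x\in T$ have order $p^{m+1}$. Then $p^mx=\sum c_js_j$, where $c_j\in\Z$ and only indices with $k_j\geq m$ occur. The element $x-\sum c_jp^{k_j-m}t_j$ is killed by $p^m$. By induction on the order, $x$ belongs to $\sum\Z t_j$.

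$(ii)$~Let $S=P_0=T[p]$, $P_k=0$ for $k\geq1$, and $Q_n=T[p]\cap p^nT$. The hypothesis says that $S$ is tame. By Theorem \ref{basis} and Lemma \ref{closed} $(ii)$ it has a basis as in $(i)$.
\end{proof}

\section{The Witt group as a direct sum of cyclic groups}\label{sectwitt}

In this section we recall the classical results on quadratic forms that we need, and we solve Szymiczek's problem. From now on $F$ is a field of characteristic different from $2$. In characteristic $2$ the problem is trivial, since the Witt groups of quadratic and of symmetric bilinear forms are then killed by $2$.

\subsection{The Witt ring}\label{sectrecall}

We write $W=W(F)$, we denote by $W_t$ its torsion subgroup and by $I^n$ the $n$-th power of the ideal of even dimensional forms, with $I^0=W$. Since $2=\langle1,1\rangle\in I$, one has $2^kI^n\subset I^{n+k}$. For $x\in W$ we let $|x|$ be the dimension of the anisotropic form representing $x$. This is a length function on $W$, and it does not increase under extension of scalars.

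Let $X$ be the compact space of orderings of $F$, which is empty when $F$ is not formally real. Let $C$ be the group of continuous functions $X\to\Z$, and $\sgn:W\to C$ the total signature. We use the following facts.

\begin{enumerate}
\item[(W1)] The group $W_t$ is $2$-primary and is the kernel of $\sgn$ (Pfister, see \cite[VIII, \S3]{Lam}).
\item[(W2)] If $x\in I^n$ and $|x|<2^n$, then $x=0$ (the Hauptsatz \cite{AP}, see \cite[X, \S5]{Lam}).
\item[(W3)] An isotropic Pfister form is zero in $W$. If $\pi$ is an anisotropic Pfister form of dimension at least $2$ and $K$ is the function field of its quadric, then the kernel of $W(F)\to W(K)$ is $\pi W$ (see \cite[X, \S1 and \S4]{Lam}).
\end{enumerate}

\subsection{Szymiczek's problem}

\begin{thm}\label{main1}
For every field $F$, the group $W(F)$ is a direct sum of cyclic groups. Each summand is infinite or has order a power of $2$.
\end{thm}

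\begin{proof}
By (W1), $W_t$ is a $2$-group. We restrict the length function to its socle. If $2^N>d$, an element of $2^NW_t\subset I^N$ of length at most $d$ is zero, by (W2). Proposition \ref{criterion} $(ii)$ shows that $W_t$ is a direct sum of cyclic groups. The quotient $W/W_t$ is a subgroup of $C$, which consists of bounded functions. It is free by Theorem \ref{abelian} $(i)$, and hence $W\cong W_t\oplus W/W_t$.
\end{proof}

\section{The powers of the fundamental ideal}\label{sectpowers}

This section refines Theorem \ref{main1} into a description of $W$ as a filtered group. Here we need Theorem \ref{basis} with two genuinely different filtrations. For an integer $a$ we write $a_+=\max(a,0)$.

\subsection{The Hauptsatz modulo $2^k$}\label{secthaupt}

The following variant of (W2) provides the condition \eqref{tame}. The bound in it does not depend on $k$.

\begin{lem}\label{haupt}
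Let $x\in W$ and $N\in\N$ satisfy $|x|<2^N$.

$(i)$~If $x\in 2^kW+I^N$ for some $k\in\N$, then $x\in 2^kW$.

$(ii)$~If $x\in 2W+W_t+I^N$, then $x\in 2W+W_t$.
\end{lem}

\begin{proof}
$(i)$~We may assume $k\geq1$. The element $2^k\in W$ is the class of the Pfister form $\pi=\langle1,1\rangle^{\otimes k}$. If $\pi$ is isotropic, then $2^kW=0$ and the claim is (W2). Otherwise let $K$ be the function field of $\pi$. The image of $x$ in $W(K)$ lies in $I^N(K)$ and has length less than $2^N$. It vanishes by (W2), so $x\in\pi W$ by (W3).

$(ii)$~Write $x=2y+t+z$ with $t\in W_t$ and $z\in I^N$, and choose $l$ with $2^lt=0$. Then $2^lx\in2^{l+1}W+I^{N+l}$ and $|2^lx|<2^{N+l}$. By $(i)$ one has $2^lx=2^{l+1}y'$ for some $y'\in W$. Thus $x-2y'\in W_t$.
\end{proof}

We also use the following theorem of Arason and Elman (\cite{AE}, see also \cite[\S41]{EKM} and \S\ref{sectae}). If $\pi$ is a $k$-fold Pfister form, then $\pi W\cap I^{n+k}=\pi I^n$ for all $n\geq0$. We only need the case
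\begin{equation}\label{ae}
2^kW\cap I^{n+k}=2^kI^n\qquad (k,n\in\N).
\end{equation}

\subsection{The torsion subgroup}\label{secttors}

\begin{prop}\label{torsion}
There are integers $d_j\geq0$ and non-zero elements $\varphi_j\in W_t\cap I^{d_j}$ such that
$$
W_t\cap I^n=\bigoplus_j 2^{(n-d_j)_+}\,\Z\,\varphi_j\qquad\text{for all } n\in\N .
$$
\end{prop}

\begin{proof}
Let $S=\{x\in W\mid 2x=0\}$, and set $P_k=S\cap2^kW=S\cap 2^kW_t$ and $Q_n=S\cap I^n$. This is a bifiltered space. It is tame, with $N(d)$ any integer such that $2^{N(d)}>d$. Indeed \eqref{tame} follows from Lemma \ref{haupt} $(i)$ for finite $k$, and from (W2) for $k=\infty$. By Theorem \ref{basis} it has an adapted basis $(s_j)$.

Let $k_j$ and $n_j$ be the largest integers with $s_j\in P_{k_j}$ and $s_j\in Q_{n_j}$, and set $d_j=n_j-k_j\geq0$. By \eqref{ae} there is $\varphi_j\in I^{d_j}$ with $2^{k_j}\varphi_j=s_j$. Proposition \ref{criterion} $(i)$ gives $W_t=\bigoplus\Z\varphi_j$. Let $M_n=\bigoplus2^{(n-d_j)_+}\Z\varphi_j$. It is contained in $W_t\cap I^n$.

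Conversely, let $x\in W_t\cap I^n$ have order $2^{m+1}$. Then $2^mx\in P_m\cap Q_{n+m}$. Hence $2^mx=\sum_{j\in L}s_j$ for a finite set $L$ of indices with $k_j\geq m$ and $n_j\geq n+m$. For these indices $k_j-m\geq(n-d_j)_+$, so that
$$
x'=\sum_{j\in L}2^{k_j-m}\varphi_j\in M_n .
$$
The element $x-x'$ lies in $W_t\cap I^n$ and is killed by $2^m$. By induction on the order, $x\in M_n$.
\end{proof}

\subsection{The total signature}\label{sectsign}

Let $R=\sgn(W)$ and $R_n=\sgn(I^n)$. The signature of $\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_n\rangle$ is $2^n$ times the characteristic function of the set of orderings at which $a_1,\dots,a_n$ are positive. These forms generate $I^n$ additively, and these characteristic functions, for all $n$, generate $C$. Therefore
\begin{equation}\label{union}
R_n\subset2^nC,\qquad C=\bigcup_{m}2^{-m}R_m ,
\end{equation}
where the union is increasing. In particular $C/R$ is a $2$-group. Part $(i)$ of the next proposition is Lam's conjecture, proved in \cite{Mo,DM}. We recall how it follows from \eqref{ae}.

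\begin{prop}\label{signature}
$(i)$~One has $R\cap2^nC=R_n$ for all $n\in\N$.

$(ii)$~The cokernel $C/R$ of the total signature is a direct sum of cyclic $2$-groups.

$(iii)$~There are a basis $(c_i)$ of $C$ and integers $d_i\geq0$ such that
$$
R_n=\bigoplus_i2^{\max(n,\,d_i)}\,\Z\,c_i\qquad\text{for all } n\in\N .
$$
\end{prop}

\begin{proof}
$(i)$~Let $x\in W$ with $\sgn(x)\in2^nC$. By \eqref{union}, $2^k\sgn(x)\in R_{n+k}$ for some $k$, that is, $2^kx\in I^{n+k}+W_t$. After increasing $k$ we have $2^kx\in I^{n+k}$. By \eqref{ae}, $2^kx=2^ky$ with $y\in I^n$, and so $\sgn(x)=\sgn(y)\in R_n$.

$(ii)$~Multiplication by $2$ identifies the socle of $C/R$ with $(R\cap2C)/2R$. This is a subgroup of $R/2R=W/(2W+W_t)$, so it inherits a length function from $W$. Let $c\in C$ represent an element of the socle which has length at most $d$ and lies in $2^N(C/R)$, where $2^N>d$. Choose $x\in W$ with $|x|\leq d$ and $\sgn(x)\equiv2c$ modulo $2R$. Since $c\in2^NC+R$, we get from $(i)$
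$$
\sgn(x)\in(R\cap2^{N+1}C)+2R=R_{N+1}+2R .
$$
Thus $x\in I^{N+1}+2W+W_t$. By Lemma \ref{haupt} $(ii)$, $x\in2W+W_t$. This means that $2c\in2R$, so the class of $c$ is zero. Proposition \ref{criterion} $(ii)$ now applies to $C/R$.

$(iii)$~The group $C$ is free by Theorem \ref{abelian} $(i)$. By $(ii)$ and the stacked bases theorem, Theorem \ref{abelian} $(ii)$, there are a basis $(c_i)$ of $C$ and integers $r_i\geq 0$ with $R=\bigoplus r_i\Z c_i$. As $C/R$ is a $2$-group, $r_i=2^{d_i}$. The formula follows from $(i)$.
\end{proof}

\subsection{The structure theorem}\label{sectstruct}

\begin{thm}\label{main2}
Let $F$ be a field of characteristic different from $2$. There are a family $(\varphi_j)_{j\in J}$ of non-zero elements of $W(F)$ and integers $d_j\geq0$ such that
\begin{equation}\label{structure}
I^n(F)=\bigoplus_{j\in J}2^{(n-d_j)_+}\,\Z\,\varphi_j\qquad\text{for all } n\in\N .
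\end{equation}
\end{thm}

\begin{proof}
With the notation of Proposition \ref{signature} $(iii)$, the function $2^{d_i}c_i$ belongs to $R_{d_i}$. Choose $\varphi_i\in I^{d_i}$ with this signature. We take for our family the $\varphi_i$ together with the elements of Proposition \ref{torsion}. The signatures of the $\varphi_i$ are linearly independent and the other elements are torsion, so the sum in \eqref{structure} is direct. It is clearly contained in $I^n$.

Let $x\in I^n$. By Proposition \ref{signature} $(iii)$ there is an element $y\in\bigoplus_i2^{(n-d_i)_+}\Z\varphi_i$ with the same signature as $x$. Then $x-y\in W_t\cap I^n$, and Proposition \ref{torsion} concludes the proof.
\end{proof}

\subsection{The multiplicities and Galois cohomology}\label{sectcoh}

Let $H^*=H^*(F,\Z/2)$, and let $\rho\in H^1$ be the class of $-1$. By \cite{Vo,OVV} there is an isomorphism of graded rings
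\begin{equation}\label{milnor}
\bigoplus_{n\geq0}I^n/I^{n+1}\cong H^*
\end{equation}
which sends the class of $\langle1,-a\rangle$ to $(a)$. In particular it sends the class of $2$ to $\rho$. For $e\in\N$ let $Z^d_e$ be the kernel of $\rho^e:H^d\to H^{d+e}$, and let $Z^d_\infty=\bigcup_eZ^d_e$. We set $H^{-1}=0$.

Given a decomposition \eqref{structure}, we write $2^{e_j}$ for the order of $\varphi_j$, with $1\leq e_j\leq\infty$. We let $m(d,e)$ be the cardinality of the set of indices $j$ with $d_j=d$ and $e_j=e$.

\begin{thm}\label{main3}
$(i)$~The cardinals $m(d,e)$ depend only on $F$. For $d\geq0$ and $1\leq e<\infty$ they are given by
$$
m(d,e)=\dim_{\F_2}\frac{Z^d_e}{Z^d_{e-1}+\rho\,Z^{d-1}_{e+1}},\qquad
m(d,\infty)=\dim_{\F_2}\frac{H^d}{Z^d_\infty+\rho\,H^{d-1}} .
$$

$(ii)$~Let $F'$ be a second field of characteristic different from $2$. There is a group isomorphism $W(F)\to W(F')$ carrying $I^n(F)$ onto $I^n(F')$ for every $n$ if and only if $H^*(F,\Z/2)$ and $H^*(F',\Z/2)$ are isomorphic as graded $\F_2[\rho]$-modules.
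\end{thm}

\begin{proof}
$(i)$~Let $h_j\in H^{d_j}$ correspond to the class of $\varphi_j$ under \eqref{milnor}. By \eqref{structure}, the elements $\rho^ih_j$ with $j\in J$ and $0\leq i<e_j$ form a basis of $H^*$, and $\rho^{e_j}h_j=0$ when $e_j$ is finite. Hence $Z^d_e$ is spanned by the basis elements $\rho^ih_j$ of degree $d$ with $e_j-i\leq e$. Passing to the quotient by $Z^d_{e-1}$ leaves those with $e_j-i=e$. Passing further to the quotient by $\rho Z^{d-1}_{e+1}$ removes exactly those with $i>0$. The remaining ones are the $h_j$ with $(d_j,e_j)=(d,e)$. In the same way, $Z^d_\infty+\rho H^{d-1}$ is spanned by the basis elements of degree $d$ with $e_j<\infty$ or $i>0$.

$(ii)$~An isomorphism of filtered groups commutes with multiplication by $2$, so it induces an isomorphism of graded $\F_2[\rho]$-modules by \eqref{milnor}. Conversely, if the two modules are isomorphic, then $F$ and $F'$ have the same cardinals $m(d,e)$ by $(i)$. A bijection between the two families $(\varphi_j)$ which preserves $d_j$ and $e_j$ then defines an isomorphism of filtered groups, by \eqref{structure}.
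\end{proof}

\section{Examples}\label{sectexamples}

\subsection{The case of rational function fields}\label{sectrational}

We determine the Witt groups of a class of fields which contains those of \cite{Ko}. We write $A^{(\kappa)}$ for the direct sum of $\kappa$ copies of $A$.

\begin{prop}\label{rational}
Let $F$ be a purely transcendental extension, of infinite transcendence degree, of a formally real field, and let $\kappa$ be the cardinality of $F$. Then
$$
W(F)\cong\Z^{(\kappa)}\oplus\bigoplus_{e\geq1}(\Z/2^e)^{(\kappa)} .
$$
\end{prop}

\begin{proof}
The cardinality of $W(F)$ is at most $\kappa$, so it suffices to show that $m(1,e)\geq\kappa$ for $1\leq e\leq\infty$. Let $D_e\subset F^\times$ be the group of non-zero sums of $2^e$ squares, and $D_\infty=\bigcup D_e$. By \eqref{milnor} and (W2), one has $\rho^e(a)=0$ if and only if $2^e\langle1,-a\rangle=0$, that is, if and only if $a\in D_e$. Since $F$ is formally real, no power of $\rho$ vanishes. Theorem \ref{main3} gives
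$$
m(1,e)=\dim_{\F_2} D_e/D_{e-1}\quad(e<\infty),\qquad m(1,\infty)=\dim_{\F_2} F^\times/{\pm D_\infty} .
$$

Let $e$ be finite and $n=2^{e-1}$. Write $F=E(t_1,\dots,t_n)$, with $E$ formally real of cardinality $\kappa$ and the $t_i$ algebraically independent over $E$. For $c\in E$, the irreducible polynomial
$$
w_c=1+(t_1-c)^2+t_2^2+\dots+t_n^2
$$
belongs to $D_e$. By Pfister's theorem on levels \cite[XI, \S2]{Lam}, $-1$ is not a sum of fewer than $n$ squares in the residue field of $w_c$. Thus the sum of $n$ squares is an anisotropic form over this residue field, and every element of $D_{e-1}$ has even valuation at $w_c$. It follows that the $w_c$ are linearly independent in $D_e/D_{e-1}$.

Similarly, the residue field of $t_1-c$ is formally real, so every element of $\pm D_\infty$ has even valuation at $t_1-c$. Hence the $t_1-c$ are linearly independent in $F^\times/{\pm D_\infty}$.
\end{proof}

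\subsection{The case of hermitian forms and of rings}

Theorem \ref{main1} extends to every Witt group which embeds in the Witt group of a field.

\begin{cor}\label{others}
The following groups are direct sums of cyclic groups.

$(i)$~The Witt group of hermitian forms over a finite dimensional central division algebra $D$ with an orthogonal involution, in characteristic different from $2$.

$(ii)$~The Witt group of a regular local ring containing a field of characteristic different from $2$.
\end{cor}

\begin{proof}
By Theorems \ref{main1} and \ref{abelian} $(iii)$, it is enough to embed each group in $W(K)$ for some field $K$.

$(i)$~Let $K$ be the function field of the Severi--Brauer variety of $D$. By Karpenko's theorem \cite{Ka}, a non-hyperbolic hermitian form over $D$ remains non-hyperbolic over $D\otimes K$. The Witt group of this split algebra with orthogonal involution is isomorphic to $W(K)$, by Morita equivalence.

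$(ii)$~The map to the Witt group of the field of fractions is injective, by \cite{BGPW}.
\end{proof}

\begin{rem}
The conclusion fails for general commutative rings. The Witt group of the ring of continuous real functions on a compact space $Y$ is $KO(Y)$, see \cite[V, \S2]{MH}. If $Y$ is the inverse limit of a sequence of maps $S^4\to S^4$ of degree $2$, this group is $\Z\oplus\Z[1/2]$.
\end{rem}

\section{Relation with the criteria of Kulikov and Stepr\=ans}\label{sectrelation}

Kulikov's criterion \cite[\S17]{Fu} states that an abelian $p$-group is a direct sum of cyclic groups if and only if its socle is the union of an increasing sequence of \emph{subgroups} on each of which the heights of the non-zero elements are bounded. This is the case of Proposition \ref{criterion} $(ii)$ in which the length function is ultrametric: the length of $x\neq 0$ is then the least positive index of a subgroup containing $x$. In particular the hypothesis of Proposition \ref{criterion} $(ii)$ is also necessary. One might hope to prove Theorem \ref{main1} by applying Kulikov's criterion to the subgroups generated by forms of bounded dimension. The next lemma shows that this fails.

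\begin{lem}\label{nokulikov}
Let $F$ be as in Proposition \ref{rational}. The subgroup of $W(F)$ generated by the elements of order $2$ and length $2$ contains non-zero elements of arbitrarily large height.
\end{lem}

\begin{proof}
The annihilator of $\langle1,1\rangle$ is generated, as an ideal, by the forms $\langle1,-w\rangle$ where $w$ is a non-zero sum of two squares \cite[XI, \S3]{Lam}. It is therefore generated as a group by the binary forms $\langle a,-aw\rangle$, and the subgroup in question is the whole socle of $W_t$. By Proposition \ref{rational}, this socle contains elements of every finite height.
\end{proof}

Stepr\=ans \cite{St} proved that an abelian group is free if and only if it has a norm which is bounded away from zero on the non-zero elements. His norms satisfy $\|mx\|=|m|\,\|x\|$ for $m\in\Z$, so they exist only on torsion-free groups. In our setting his theorem applies to $W/W_t$, with the supremum of the absolute values of the signatures, and it says nothing about $W_t$. Proposition \ref{criterion} $(ii)$ keeps the triangle inequality and replaces homogeneity by a bound on heights. In Section \ref{sectlength} the triangle inequality enters at one place, the estimate $|y-y'|\leq2d$ in the proof of Lemma \ref{quotient}.

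\section{Appendix}\label{sectappendix}

\subsection{Three theorems on abelian groups}

We state the results from the theory of abelian groups which are used above without proof.

\begin{thm}\label{abelian}
$(i)$~{\rm (N\"obeling \cite{No})} For any set $X$, the group of bounded functions $X\to\Z$ is free abelian. Hence so are all its subgroups.

$(ii)$~{\rm (Cohen and Gluck \cite{CG})} Let $C$ be a free abelian group and $R$ a subgroup such that $C/R$ is a direct sum of cyclic groups. Then there are a basis $(c_i)$ of $C$ and integers $r_i\geq0$ with $R=\bigoplus_i r_i\Z c_i$.

$(iii)$~{\rm (Kulikov, see \cite[\S18]{Fu})} A subgroup of a direct sum of cyclic groups is a direct sum of cyclic groups.
\end{thm}

\subsection{Multiples of a Pfister form}\label{sectae}

We recall how the theorem of Arason and Elman quoted in \S\ref{secthaupt} is obtained. Let $\pi$ be a $k$-fold Pfister form, which we may assume anisotropic. The input is the theorem of Orlov, Vishik and Voevodsky that the annihilator of the class of $\pi$ in the graded ring $\bigoplus I^j/I^{j+1}$ is generated by elements of degree one (\cite{OVV}, see also \cite[\S40]{EKM}).

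Let $\pi x\in I^{n+k}$, and suppose that $x\in I^j$ with $j<n$. The class of $x$ in degree $j$ annihilates the class of $\pi$. Hence
$$
x\equiv\sum_i\langle1,-a_i\rangle\,y_i \pmod{I^{j+1}},\qquad \pi\,\langle1,-a_i\rangle\in I^{k+2},
$$
the sum being empty when $j=0$. The forms $\pi\otimes\langle1,-a_i\rangle$ have dimension $2^{k+1}$, so they vanish in $W$ by (W2). Subtracting the sum from $x$ does not change $\pi x$ and moves $x$ into $I^{j+1}$. After finitely many steps one obtains $\pi x\in\pi I^n$.

\begin{thebibliography}{99}

\bibitem{AE} J.~Kr. Arason, R.~Elman, \emph{Powers of the fundamental ideal in the Witt ring}, J. Algebra 239 (2001), 150--160.

\bibitem{AP} J.~Kr. Arason, A.~Pfister, \emph{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring}, Invent. Math. 12 (1971), 173--176.

\bibitem{BGPW} P.~Balmer, S.~Gille, I.~Panin, C.~Walter, \emph{The Gersten conjecture for Witt groups in the equicharacteristic case}, Doc. Math. 7 (2002), 203--217.

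\bibitem{CG} J.~M. Cohen, H.~Gluck, \emph{Stacked bases for modules over principal ideal domains}, J. Algebra 14 (1970), 493--505.

\bibitem{DM} M.~Dickmann, F.~Miraglia, \emph{Lam's conjecture}, Algebra Colloq. 10 (2003), 149--176.

\bibitem{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Colloquium Publications 56, Amer. Math. Soc., 2008.

\bibitem{Fu} L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem{Ka} N.~Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by J.-P.~Tignol, Doc. Math., Extra Volume Suslin (2010), 371--392.

\bibitem{Ko} K.~Kozio\l, \emph{On a decomposition of the Witt group into direct sum of cyclic groups}, Ann. Math. Sil. 6 (1992), 7--8.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

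\bibitem{MH} J.~Milnor, D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Mo} J.-P. Monnier, \emph{On Lam's conjecture concerning signatures of quadratic forms}, Arch. Math. 75 (2000), 198--206.

\bibitem{No} G.~N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E.~Specker}, Invent. Math. 6 (1968), 41--55.

\bibitem{OVV} D.~Orlov, A.~Vishik, V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007), 1--13.

\bibitem{St} J.~Stepr\=ans, \emph{A characterization of free abelian groups}, Proc. Amer. Math. Soc. 93 (1985), 347--349.

\bibitem{Sz1} K.~Szymiczek, \emph{Formy kwadratowe nad cia\l ami}, Prace Naukowe Uniwersytetu \'Sl\c askiego w Katowicach 134, Katowice, 1976.

\bibitem{Sz2} K.~Szymiczek, \emph{Ten problems on quadratic forms}, Acta Math. Inform. Univ. Ostraviensis 10 (2002), 133--143.

\bibitem{Vo} V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 59--104.

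\end{thebibliography}

\end{document}
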